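\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Exact Thresholds for Frequency Locking in Spatially Extended Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weakest forcing at which the resonantly forced complex Ginzburg-Landau equation has a frequency-locked state of any shape, in any dimension. At 2:1 and 4:1 resonance the threshold is found in closed form. It is that of a single oscillator at low forcing frequencies, and it vanishes on a whole band. Above the band it equals the Turing threshold (2:1) or jumps back to the single-oscillator value (4:1). At 3:1 resonance it is exact below the upper band edge, and in two or more dimensions it is fixed within a factor $\sqrt5/2$ just above. We also prove that the band contains stable locked states at arbitrarily weak forcing, and that a strip inside the Arnol'd tongue contains no locked fronts.
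\end{abstract}
\maketitle

A periodically forced oscillator locks to the forcing inside an Arnol'd tongue. Experiments on the illuminated Belousov-Zhabotinsky reaction showed that an oscillatory medium also locks in tongues, where it forms fronts and labyrinths \cite{exp}. To locate the tongue of the medium one must control all patterns at once, whereas existing theory treats particular ones.

The standard model near an $n$:1 resonance is \cite{ce}
\begin{equation}\label{fcgl}
\partial_t\psi=(1-i\nu)\psi-(1-ib)|\psi|^2\psi+(1+id)\nabla^2\psi+c\,\overline\psi^{\,n-1},
\end{equation}
with detuning $\nu$ and forcing amplitude $c>0$.

Park \cite{park} found numerically that diffusion enhances locking at high $\nu$ and suppresses it at low $\nu$, and explained this by a phase approximation. For $n=2$, Yochelis {\it et al.} \cite{yoch} traced the enhancement to a Turing instability of $\psi=0$. Expanding about the Hopf-Turing point, they computed where stripes exist, are stable, and invade the oscillations. They related the suppression to the Ising-Bloch bifurcation of fronts; moving kinks had been studied in Ref.~\cite{cpr}. Localized and comb-like states were added later \cite{byk,comb}. These results are numerical or concern particular branches. They leave open whether other patterns, perhaps of large amplitude, lock at still weaker forcing.

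In this letter we prove lower bounds on $c$ that hold for every locked state, and we construct states that attain them. We then give rigorous forms of both enhancement and suppression.

We first fix the parameters. As in Ref.~\cite{park}, we assume throughout
\begin{equation}\label{ass}
b+d<0,\qquad 1-bd>0 .
\end{equation}
(Complex conjugation covers $b+d>0$.) Put
\[
z=1-i\nu,\qquad \beta=1-ib,\qquad \delta=1+id,
\]
\[
\theta=\arctan\nu-\arctan b,\qquad \alpha=\arctan(-d)-\arctan b .
\]
Then $\arg(z/\beta)=-\theta$, $\arg(\delta/\beta)=-\alpha$, and $0<\alpha<\pi/2$. The values $\nu=b$ and $\nu=-d$ correspond to $\theta=0$ and $\theta=\alpha$. We have
\begin{equation}\label{sines}
\sin\theta=\frac{\nu-b}{|z||\beta|},\qquad
\sin\alpha=\frac{|b+d|}{|\beta||\delta|},\qquad
\sin(\theta-\alpha)=\frac{\nu+d}{|z||\delta|}.
\end{equation}

A {\it locked state} is a bounded stationary solution $\psi\not\equiv0$ of Eq.~(\ref{fcgl}) on $\mathbb R^N$. This includes states in periodic and rectangular no-flux boxes, by extension. Let $c_*(\nu)$ be the infimum of the $c$ for which a locked state exists. For $n=1$ there is always a uniform one, so we consider $c_*$ for $n=2,3,4$.

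A uniform state with $|\psi|^2=s>0$ exists exactly when $|z-\beta s|=cs^{n/2-1}$. With $\sigma(t)=\sin\min\{t,\pi/2\}$, the threshold of a single oscillator is therefore
\begin{equation}\label{clo}
c_{lo}=\inf_{s>0}\frac{|z-\beta s|}{s^{n/2-1}}=
\begin{cases}
|z|\,\sigma(|\theta|), & n=2,\\
2\sqrt{|z||\beta|}\,\sin(|\theta|/2), & n=3,\\
|\beta|\,\sigma(|\theta|), & n=4.
\end{cases}
\end{equation}
The quotient is continuous and unbounded above, so uniform states exist for all $c>c_{lo}$.

Next we state the threshold of the medium.

\medskip\noindent{\bf Theorem 1.} {\it Let $N\ge1$ and $n\in\{2,3,4\}$.

(a) If $\nu\le b$, then $c_*=c_{lo}$.

(b) If $b<\nu<-d$, then $c_*=0$.

(c) If $\nu\ge-d$ and $n=2$, then $c_*=|z|\,\sigma(\theta-\alpha)$.

(d) If $\nu>-d$ and $n=4$, then $c_*=c_{lo}$.

(e) If $\nu>-d$ and $n=3$, then
\[
c_*\ge 2\sqrt{|b+d|(\nu+d)}\,/|\delta| ,
\]
and $c_*=c_{lo}$ when $\theta\ge2\alpha$. For $N\ge2$ and $\nu\downarrow-d$,
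\[
c_*\le\big[\sqrt5+O(\nu+d)\big]\sqrt{|b+d|(\nu+d)}\,/|\delta| .
\]
In cases (a), (c) and (d), a locked state exists for every $c>c_*$.}
\medskip

For $b,d\le0$, which includes the values $b=-0.5$, $d=-1.4$ of Ref.~\cite{park}, the 2:1 tongue is thus bounded by
\begin{equation}\label{trap}
c_*=\max\left\{\frac{b-\nu}{\sqrt{1+b^2}},\ 0,\ \frac{\nu+d}{\sqrt{1+d^2}}\right\}.
\end{equation}
The tip of the tongue is replaced by a flat bottom of width $|b+d|$. The two sloping lines are the known saddle-node and Turing lines \cite{yoch,byk}. The theorem shows that no locked state of any amplitude lies beneath them. At 4:1 resonance the threshold jumps from $0$ to $|b+d|/|\delta|$ at $\nu=-d$.

The lower bounds come from a weighted form of the usual energy identity \cite{cdw}, combined with convexity.

\medskip\noindent{\bf Lemma.} {\it If $\psi$ is a locked state and $n\in\{2,3,4\}$, there are $s\in[0,\sup|\psi|^2]$ and $q\ge0$ with
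\begin{equation}\label{key}
|z-\beta s-\delta q|\le c\,s^{n/2-1},
\end{equation}
where $s^0=1$.}

\medskip\noindent{\it Proof.} We have $\delta\nabla^2\psi+V\psi=0$, with $V=z-\beta|\psi|^2+c\overline\psi^{\,n-1}/\psi$ and $V=z$ at zeros of $\psi$. The values of $V$ lie in the compact set
\[
K=\{z-\beta s+\rho:\ 0\le s\le\sup|\psi|^2,\ |\rho|\le cs^{n/2-1}\},
\]
which is convex because $s^{n/2-1}$ is concave. The claim is that $K$ meets the ray $\delta[0,\infty)$.

Let $\gamma\in\mathbb C$ satisfy $a=\re(\gamma\delta)>0$. Let $\zeta$ be a real Lipschitz weight which, with its gradient, decays exponentially. Elliptic estimates show that $\nabla\psi$ is bounded. Multiply the equation by $\gamma\overline\psi\zeta^2$, integrate by parts, take the real part and use Young's inequality. This gives
\begin{equation}\label{cacc}
\frac a2\int|\nabla\psi|^2\zeta^2-\int\re(\gamma V)|\psi|^2\zeta^2
\le\frac{2|\gamma\delta|^2}{a}\int|\psi|^2|\nabla\zeta|^2 .
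\end{equation}

Suppose $K$ misses the ray. Separation of convex sets gives $\gamma$ and $\eta>0$ with $\re(\gamma\delta)\ge0$ and $\re(\gamma v)\le-2\eta$ on $K$. Adding a small positive multiple of $\overline\delta$ to $\gamma$, we obtain $a>0$ and $\re(\gamma V)\le-\eta$. Take $\zeta=e^{-\epsilon|\vec r|}$ with $2|\gamma\delta|^2\epsilon^2<a\eta$. Then Eq.~(\ref{cacc}) forces $\psi\equiv0$, a contradiction. $\square$

\medskip\noindent{\it Proof of Theorem 1.} We begin with the lower bounds. Put $Z=(z-\beta s-\delta q)|\beta|/\beta$, and let $\chi$ be an angle. Then
\begin{align}
\im(e^{-i\chi}Z)&=|z|\sin(|\theta|-\chi)+|\beta|s\sin\chi+|\delta|q\sin(\chi+\alpha) &&(\nu\le b),\label{low}\\
-\im(e^{i\chi}Z)&=|z|\sin(|\theta|-\chi)+|\beta|s\sin\chi+|\delta|q\sin(\chi-\alpha) &&(\nu\ge-d).\nonumber
\end{align}
The last term is nonnegative for $\chi\in[0,\pi/2]$ in the first line, and for $\chi\in[\alpha,\pi/2]$ in the second. For such $\chi$ the lemma gives
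\begin{equation}\label{chi}
c\,s^{n/2-1}\ge|z|\sin(|\theta|-\chi)+|\beta|s\sin\chi .
\end{equation}
If $n\ge3$ and $\nu\ne-d$, then $s>0$, since Eq.~(\ref{key}) with $s=0$ would give $z=\delta q$. We now choose $\chi$.

For $n=2$, take $\chi=\max\{|\theta|-\pi/2,0\}$ in case (a) and $\chi=\max\{\theta-\pi/2,\alpha\}$ in case (c). Dropping the second term of Eq.~(\ref{chi}) gives the stated bounds.

For $n=4$, take $\chi=\min\{|\theta|,\pi/2\}$ and drop the first term. This gives $c\ge c_{lo}$.

For $n=3$ and $\chi\le|\theta|$, the inequality of arithmetic and geometric means gives
\[
c^2\ge4|z||\beta|\sin(|\theta|-\chi)\sin\chi .
\]
The choice $\chi=|\theta|/2$ yields $c\ge c_{lo}$. It is allowed if $\nu\le b$ or $\theta\ge2\alpha$. The choice $\chi=\alpha$, with Eq.~(\ref{sines}), yields the first bound in (e).

Uniform states attain the bounds equal to $c_{lo}$. Part (b) follows from Theorem 2 below. It remains to construct stripes for (c) and hexagons for (e).

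{\it Stripes.} Let $n=2$ and let $c$ exceed the distance from $z$ to the ray $\delta[0,\infty)$. In case (c) this distance is $|z|\sigma(\theta-\alpha)$. The set $\{q>0:|z-\delta q|<c\}$ is a nonempty bounded interval, with upper end $q_+$. Choose $k^2$ in it with $9k^2>q_+$.

Consider the real Banach space of continuous even functions with $\psi(x+\pi/k)=-\psi(x)$. Its Fourier modes are $\cos jkx$ with $j$ odd. Stationary solutions are the fixed points of the compact map
\[
T\psi=-\delta^{-1}\partial_x^{-2}\big(z\psi+c\overline\psi-\beta|\psi|^2\psi\big).
\]
Suppose $\psi=\tau T\psi$ with $0<\tau\le1$. Multiplying the differential equation by $\overline\psi$ and averaging gives
\[
\langle|\psi'|^2\rangle+\tau\langle|\psi|^4\rangle\le\tau(1+c)\langle|\psi|^2\rangle .
\]
Hence $\langle|\psi|^2\rangle\le1+c$ and $\langle|\psi'|^2\rangle\le(1+c)^2$, which bounds $\sup|\psi|$. The Leray-Schauder degree of $I-T$ on a large ball is therefore $+1$.

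On the complex coefficient of $\cos jkx$, the map $I-T'(0)$ has real determinant
\[
\frac{|z-\delta j^2k^2|^2-c^2}{|\delta j^2k^2|^2}.
\]
This is negative for $j=1$ and positive for $j\ge3$. So $\psi=0$ has index $-1$, and a nonzero fixed point exists.

{\it Hexagons.} We use the triad resonance of 3:1 forcing \cite{ce,cr}. Let $\vec k_1,\vec k_2,\vec k_3$ be unit vectors in the plane with sum zero, and let $\Lambda$ be the lattice generated by their differences. We work with periodic $H^2$ functions that have wave vectors in $\vec k_1+\Lambda$ and are invariant under rotation by $2\pi/3$. Since $3\vec k_1\in\Lambda$, both nonlinear terms preserve this space. On it, $\nabla^2+1$ has kernel $\mathbb CE$, where $E=\sum_je^{i\vec k_j\cdot\vec r}$. The projections of $|E|^2E$ and $\overline E^{\,2}$ on the kernel are $5E$ and $2E$.

Set $\nu+d=\epsilon^2$, $c=\epsilon g$ and $\psi=\epsilon\varphi(\sqrt{1+\epsilon^2\mu}\,\vec r)$, where $\varphi=AE+\epsilon^2w$ and $w\perp\mathbb CE$. The stationary equation becomes
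\[
\delta(\nabla^2+1)w+\delta\mu\nabla^2\varphi-i\varphi-\beta|\varphi|^2\varphi+g\overline\varphi^{\,2}=0 .
\]
Fix $A$ with $|A|^2=1/(5|b+d|)$ and $\overline A^{\,2}/A=i|A|\delta/|\delta|$. At $\epsilon=0$ the projection on $E$ reads
\[
-\mu+\frac{2i|A|}{|\delta|}\,g=\frac{i+5\beta|A|^2}{\delta}.
\]
This is an invertible linear system for the real pair $(\mu,g)$, and it gives $g=\sqrt{5|b+d|}/|\delta|$. The complementary equation determines $w$. The derivative in $(\mu,g,w)$ is triangular and invertible, so the implicit function theorem gives a solution with $g$ changed by $O(\epsilon^2)$. $\square$
\medskip

At 2:1 resonance the same geometry constrains time-dependent solutions, chaotic ones included. In a periodic or no-flux box, define the mean frequency mismatch by
\[
\Omega_T=\im\int_0^T\!\!\int\overline\psi\,\partial_t\psi\Big/\int_0^T\!\!\int|\psi|^2 ,
\]
and suppose that the denominator diverges as $T\to\infty$. Multiply Eq.~(\ref{fcgl}) by $\overline\psi$ and integrate. The real part shows that $\int|\psi|^2$ stays bounded. It follows that $z-i\Omega_T=\beta s+\delta q+\rho+o(1)$, with $s,q\ge0$ and $|\rho|\le c$. Multiplying by $\overline\beta$ or $\overline\delta$ and taking imaginary parts, we find
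\begin{equation}\label{freq}
b-c|\beta|-o(1)\le\nu+\Omega_T\le-d+c|\delta|+o(1).
\end{equation}
Below the curve (\ref{trap}), the mismatch of every such solution thus stays away from zero.

We now turn to enhancement. In the band, $z=\beta S+\delta Q$ with
\[
Q=\frac{\nu-b}{|b+d|}\in(0,1),\qquad S=1-Q .
\]
The unforced plane wave with $k^2=Q$ is therefore already stationary. We show that it survives the forcing.

\medskip\noindent{\bf Theorem 2.} {\it Let $n\ge1$ and $b<\nu<-d$. For all small $c$ there is a locked state $\psi=e^{ikx}u(kx)$, where $u$ has period $2\pi/n$, $u=\sqrt S+O(c)$ and $k^2=Q+O(c)$.

There is $\nu_E>b$ such that, for $b<\nu<\nu_E$ and $c<c_1(\nu)$, this state is exponentially stable up to translation in every periodic box whose length along $x$ is a multiple of $2\pi/k$. The bound $c_1(\nu)>0$ does not depend on the box. If $bd\ge0$, one may take}
\begin{equation}\label{nuE}
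\nu_E=b+\frac{|b+d|(1-bd)}{3-bd+2b^2}.
\end{equation}

\noindent{\it Proof.} With $\xi=kx$, we must solve
\begin{equation}\label{hel}
\delta k^2(\partial_\xi+i)^2u+zu-\beta|u|^2u+ce^{-in\xi}\overline u^{\,n-1}=0
\end{equation}
for $(u,k^2)$, with $u\in H^2$ periodic and of real mean.

At $c=0$ we use the classical linearization about a plane wave \cite{sd}. Writing $\psi=e^{ikx}(\sqrt S+v)$ gives
\[
\partial_tv=\delta(\nabla^2+2ik\partial_x)v-\beta S(v+\overline v).
\]
Take a wave vector $\vec p$ with $x$ component $\ell$, and put $P=|\vec p|^2$ and $R=P+S$. The $2\times2$ symbol acting on $(v,\overline v)$ has eigenvalues
\[
\lambda_\pm=-R-2idk\ell\pm\sqrt W,\qquad
W=|\beta|^2S^2+[2k\ell+i(dP-bS)]^2 .
\]
Its determinant has imaginary part $4k\ell S(b+d)$. The linearization of Eq.~(\ref{hel}) is thus invertible on every nonzero Fourier mode, with inverse of order $\ell^{-2}$. On the zero mode it is $(v_0,\kappa)\mapsto-2\beta Sv_0-\delta\sqrt S\kappa$, where $v_0$ is real and $\kappa$ is the variation of $k^2$. This is invertible because $\beta/\delta$ is not real. The implicit function theorem gives the solution, depending smoothly on $c$.

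For stability, first take $c=0$. Write $\sqrt W=X+iY$ and $G=|\delta P+\beta S|^2$. Using $\ell^2\le P$,
\begin{align}
(R^2-X^2)\Big(1+\frac{Y^2}{R^2}\Big)&=R^2-\re W-\frac{(\im W)^2}{4R^2}
=G-|\beta|^2S^2-\frac{4Q\ell^2G}{R^2}\nonumber\\
&\ge\frac{PG}{R^2}\,\big[S\,h(P/S)-4Q\big],\label{eck}
\end{align}
where
\[
h(t)=\frac{(1+t)^2(|\delta|^2t+m)}{|\delta|^2t^2+mt+|\beta|^2},\qquad m=2(1-bd)>0 .
\]
The minimum $h_0$ of $h$ on $[0,\infty)$ is positive. Define $\nu_E$ by $4Q=h_0S$. For $\nu<\nu_E$, Eq.~(\ref{eck}) gives $\re\lambda_\pm<0$ for $\vec p\ne0$, and $\re\lambda_\pm\le-\eta P$ near $\vec p=0$ for some $\eta>0$. At $\vec p=0$ the eigenvalues are $0$ and $-2S$.

If $bd\ge0$, then $m\le2$, and $h(t)-h(0)$ has the sign of
\[
t\big(|\beta\delta|^2+2m|\beta|^2-m^2\big)+t^2\big(2|\beta\delta|^2+m|\beta|^2-m|\delta|^2\big)+t^3|\beta\delta|^2\ge0 .
\]
So $h_0=m/|\beta|^2$, which is the Eckhaus value and gives Eq.~(\ref{nuE}).

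For $c>0$ the linearization has coefficients of period $2\pi/n$ in $\xi$. Its Bloch operators have compact resolvent and depend smoothly on $c$ and on the Bloch vector $\vec p$. Up to terms bounded uniformly in $c$ and $\vec p$, they consist of $\delta$ and $\overline\delta$ times shifted Laplacians. Eigenvalues with $\re\lambda\ge-1$ are therefore confined to a compact set of $(\lambda,\vec p)$, with $\vec p$ in the first Brillouin zone. By continuity, for small $c$ all eigenvalues have negative real part, except possibly one simple branch $\lambda(\vec p,c)$ near $\vec p=0$.

Translation invariance gives $\lambda(0,c)=0$. The linearization is a real operator, so $\re\lambda$ is even in $\vec p$. Its Hessian at $\vec p=0$ is negative definite for $c=0$, and hence for small $c$. Thus $\re\lambda<0$ for $\vec p\ne0$.

In each admissible box, $0$ is then an algebraically simple eigenvalue, belonging to the curve of translates, and the rest of the spectrum lies in $\re\lambda<0$. For a semilinear parabolic equation, these conditions imply that nearby solutions converge exponentially to a point of that curve \cite{henry}. $\square$
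\medskip

For the parameters of Ref.~\cite{park}, the band is $-0.5<\nu<1.4$ and $\nu_E\approx-0.296$. The locked labyrinth reported there, at $\nu=0.1$, lies over the flat bottom. The rounded tip seen there from random initial data does not reflect a lack of stable locked states.

The states of Theorem 2 adjust their wavelength to $\nu$, so the box must fit them. With strong dispersion we can also obtain locking that is robust in a fixed container.

\medskip\noindent{\bf Theorem 3.} {\it Let $n=2$, $b\ge0$ and $0<k<1/2$, and let $D=-d$ be sufficiently large. For every $c\in(0,1]$ there is $\nu=b+|b+d|k^2+bc+O(1/D)$ at which Eq.~(\ref{fcgl}), on $0<x<\pi/k$ with no-flux ends, has an exponentially stable stationary solution
\[
\psi=A\cos kx+O(1/D),\qquad A^2=\tfrac43(1-k^2+c).
\]
It persists under small changes of all parameters, including the length.}

\medskip\noindent{\it Proof.} Put $\nu=Dk^2+\mu$ and $\epsilon=1/D$. The equation reads
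\[
\partial_t\psi=-iD(\partial_x^2+k^2)\psi+F(\psi),\qquad
F(\psi)=\psi''+(1-i\mu)\psi-\beta|\psi|^2\psi+c\overline\psi .
\]
Let $\psi=A\cos kx+\epsilon w$, with $A$ real and $w\perp\mathbb C\cos kx$. Stationarity means $-i(w''+k^2w)+F(\psi)=0$. At $\epsilon=0$ its projection on $\cos kx$ is $1-k^2-i\mu+c=\beta s$, with $s=3A^2/4$. Hence $s=1-k^2+c$ and $\mu=bs$. The derivative in $(A,\mu,w)$ is triangular and invertible. We obtain a solution that is smooth in $(c,\epsilon)$ for $c\in[0,1]$ and small $\epsilon$.

Acting on a perturbation and its conjugate, the linearization is a normal operator plus a uniformly bounded multiplication operator $B$. The normal part has eigenvalues $-j^2k^2\pm iDk^2(j^2-1)$, $j\ge0$. They are simple for $j\neq1$, and distinct ones are at least $Dk^2$ apart. The full spectrum lies within $\|B\|$ of them. Each simple eigenvalue is shifted by the diagonal element of $B$, with an error $O(1/D)$ that is uniform in $j$ \cite{kato}. For $j\ne1$ this gives
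\[
\re\lambda=1-j^2k^2-A^2+O(1/D)\le\tfrac13(4k^2-1)+O(1/D)<0 .
\]

The linearization multiplied by $\epsilon$ is smooth in $(c,\epsilon)$, and at $\epsilon=0$ it has the isolated semisimple eigenvalue $0$ on $\mathbb C\cos kx$. The two remaining eigenvalues are therefore those of a real $2\times2$ matrix that is smooth in $(c,\epsilon)$. At $\epsilon=0$ this matrix is the projection of $F'$,
\[
v\mapsto(-s-c+ibs)v+(c-s+ibs)\overline v ,
\]
with trace $-2(s+c)$ and determinant $4sc$. At $c=0$ the determinant vanishes for every $\epsilon$, by phase symmetry. It thus equals $c[4s+O(\epsilon)]>0$, and both eigenvalues are stable. The linearization is invertible, so the state persists. $\square$
\medskip

Here $\nu-b$ is of order $D$ while $c$ is arbitrarily small. The limit $k=1/2$ agrees with the point where the formal stability line of stripes in Refs.~\cite{yoch,comb}, $c=(4\nu+d-3b)/(4|\delta|)$, extrapolates to zero.

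Finally we consider suppression. By Theorem 1(a), diffusion does not move the low-frequency edge of the tongue. It does prevent fronts from locking near that edge.

\medskip\noindent{\bf Theorem 4.} {\it Let $n\in\{2,3\}$, $N\le2$ and $\nu<b$. If $n=2$, assume $1+b\nu>0$, which is automatic for $b\le0$. Let $\psi_1,\dots,\psi_n$ be the uniform locked states at $c=c_{lo}$. For every $\epsilon>0$ there is $c_s>c_{lo}$ such that, for $c_{lo}\le c<c_s$, each locked state satisfies $\sup|\psi-\psi_j|<\epsilon$ for some $j$.}

\medskip\noindent{\it Proof.} For $n=2$ the assumption says $|\theta|<\pi/2$. In both cases the infimum (\ref{clo}) is attained at a single $s>0$, so there are exactly $n$ states $\psi_j$.

We first bound locked states uniformly. After translating and passing to a limit, we may assume that $s=|\psi|^2$ attains its supremum. At that point $\re(\overline\psi\nabla^2\psi)\le0$, so
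\[
(1-bd)s^2/|\delta|\le|z|s+cs^{n/2}.
\]
This bounds $s$ for bounded $c$. By elliptic estimates, the locked states and $0$ then form a precompact set in $C^2_{\rm loc}$.

Now let $c=c_{lo}$. Take $\chi=0$ for $n=2$ and $\chi=|\theta|/2$ for $n=3$, and put $\gamma=ie^{-i\chi}|\beta|/\beta$. By Eq.~(\ref{low}), $\re(\gamma\delta)=|\delta|\sin(\chi+\alpha)>0$ and
\[
-\re(\gamma V)\ge|z|\sin(|\theta|-\chi)+|\beta|s\sin\chi-c_{lo}s^{n/2-1}\ge0 .
\]
For $N\le2$ there are compactly supported cutoffs $\zeta\to1$ with $\int|\nabla\zeta|^2\to0$. Equation (\ref{cacc}) then shows that every bounded stationary solution is constant.

Take $\epsilon$ so small that the open discs of radius $\epsilon$ about $0,\psi_1,\dots,\psi_n$ are disjoint. Suppose that, along a sequence $c\downarrow c_{lo}$, locked states take values outside these discs. Translating those points to the origin and passing to a limit gives a constant solution at $c_{lo}$ that is none of $0,\psi_1,\dots,\psi_n$. This is impossible. So for $c$ near $c_{lo}$, by connectedness, each locked state takes its values in one disc.

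The distance from $z$ to the ray $\delta[0,\infty)$ is $|z|\sigma(|\theta|+\alpha)$. It is positive, and for $n=2$ it exceeds $c_{lo}$. Hence Eq.~(\ref{key}) fails for all $s\le\epsilon^2$ when $\epsilon$ and $c-c_{lo}$ are small. The lemma excludes the disc about $0$. $\square$
\medskip

For small $\epsilon$, the strip $c_{lo}<c<c_s$ thus contains no stationary front between different phases, no labyrinth made of such fronts, and no vortex. In particular, initial data with $\psi(x+L)=e^{2\pi i/n}\psi(x)$ keep this symmetry and can never converge to a locked state, although each oscillator on its own would have one.

In summary, we have found the exact threshold for the existence of locked states at 2:1 and 4:1 resonance. At 3:1 resonance we have found it for $\nu<-d$ and for $\theta\ge2\alpha$, and bounded it in between. Diffusion gains nothing below the natural frequency, removes the threshold over the band of plane-wave frequencies, and lowers it above the band at 2:1 but not at 4:1 resonance.

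Some questions remain open. Inside the band we have constructed locked states for weak forcing and, at 2:1 resonance, above either the saddle-node or the Turing line, but not at every intermediate $c$. Stability is proved only for the states of Theorems 2 and 3, and we have not determined which states are reached from random initial data. Theorem 4 gives no value for the width of the strip, so it does not establish that the bursting domains of Ref.~\cite{park} lie inside it.

\end{document}
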